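\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{\Large Superintegrable systems of arbitrary order in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Superintegrable quantum and classical systems with a nonzero magnetic field in
the Euclidean plane are classified when the fields and the coefficients of the
integrals of motion are rational functions. The order of the integrals is
arbitrary. The magnetic field must be constant and the potential at most
quadratic. Three families exist, and all are exactly solvable. The rationality
assumption cannot be dropped: superintegrable quantum systems are constructed in
a magnetic field proportional to $x^{-5/3}$.
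\end{abstract}

\section{Introduction}

This article addresses the question of which magnetic fields in the plane are
compatible with superintegrability, when no bound is placed on the order of the
integrals of motion. The Hamiltonian is
\begin{equation}
H=\tfrac12(\Pi_1^2+\Pi_2^2)+W(x,y),\qquad
\Pi_1=-i\hbar\partial_x+A,\quad \Pi_2=-i\hbar\partial_y+B,
\label{H}
\end{equation}
with a real effective potential $W$ and a real magnetic field
$\Omega=A_y-B_x$. We look for all pairs $(\Omega,W)$ allowing two differential
operators that are independent of $H$ and of each other and satisfy
\begin{equation}
[H,X_1]=[H,X_2]=0.
\end{equation}

In classical mechanics such integrals determine the trajectories. In quantum
mechanics they account for degeneracies and are closely tied to exact
solvability~\cite{TTW}. For $\Omega=0$, passing from second order integrals to
higher order ones enlarges the class of superintegrable systems enormously. It
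also produces rational potentials proportional to $\hbar^2$, which have no
classical counterpart~\cite{GW,MPW}.

For $\Omega\ne0$ the planar problem has been treated systematically for integrals
of order at most two, first classically~\cite{DGRW,MW}. B\'erub\'e and
Winternitz~\cite{BW} considered the quantum case. They showed that if one of the
two integrals is of first order, or of cartesian or polar type, then $\Omega$ and
$W$ are constant. They remarked that superintegrability appears to be too strong
a requirement in a magnetic field, and asked about exact solvability. Recent work
on classical integrals of parabolic type points the same way~\cite{EM}. Higher
order integrals are known for resonant oscillators in a constant
field~\cite{FD}, and for related systems in three dimensions~\cite{MS1,MS2}. We
know of no published classification in the plane that covers all orders.

We give such a classification for systems with rational coefficients. Nothing is
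assumed about the leading terms of the integrals, separation of variables, or
symmetry. The value of $\hbar$ is fixed, so the fields may depend on it in any
way. In Section~2 we formulate the problem and show that superintegrability
passes to homogeneous classical limits. In Section~3 the first determining
equations are used to locate the complex poles of $\Omega$ and $W$. In Section~4
we exclude the homogeneous systems that would arise at a strong singularity, or
from fast growth at infinity. The classification is completed in Section~5
(Theorem~\ref{main}): a nonzero magnetic field is constant, and $W$ belongs to
one of three families of polynomials of degree at most two. In Section~6 we show
that this conclusion fails for algebraic fields, already with integrals of orders
one and four (Theorem~\ref{ex}). Section~7 contains the conclusions.

\section{Formulation of the problem}

In Sections 2 to 5 the functions $\Omega$ and $W$ are rational, and $(x,y)$
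ranges over $\C^2$. Auxiliary systems may be complex. We say explicitly when
reality is used.

\subsection{Classical mechanics}

Put $u=\dot x$, $v=\dot y$ and $E=\frac12(u^2+v^2)+W$. The time derivative is
$D_0+D_1+D_2$, where
\begin{equation}
D_0=u\partial_x+v\partial_y,\quad
D_1=\Omega(v\partial_u-u\partial_v),\quad
D_2=-W_x\partial_u-W_y\partial_v .
\label{D}
\end{equation}
In terms of $z=x+iy$, $w=x-iy$, $a=\dot z$, $b=\dot w$ we have
\begin{equation}
\dot a=-i\Omega a-2W_w,\qquad \dot b=i\Omega b-2W_z,\qquad E=\tfrac12ab+W.
\label{ab}
\end{equation}
The lines $z=\mathrm{const}$ and $w=\mathrm{const}$ are called isotropic. Each of
them contains one real point. Any other line can be taken into $x=0$ by a complex
Euclidean motion.

We call the system \emph{rationally superintegrable} if it has three independent
integrals that are rational functions of $x,y,u,v$. They need not be polynomial
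in the velocities.

Every complex trajectory of such a system lies on an algebraic curve. Indeed,
along a generic trajectory any two of $x,y,u,v$ satisfy a polynomial relation of
bounded degree. This is expressed by the vanishing of a Wronskian of monomials.
The Wronskian is a regular function on phase space, so it vanishes on all
trajectories.

\subsection{Quantum mechanics}

We have $[\Pi_1,\Pi_2]=i\hbar\Omega$. Every differential operator has a unique
gauge covariant form, to which we attach a symbol $F$:
\begin{equation}
X=\sum f_{jk}(x,y)\,\Pi_1^j\Pi_2^k,\qquad F=\sum f_{jk}(x,y)\,u^jv^k .
\label{X}
\end{equation}
The system is \emph{superintegrable} if two such operators commute with $H$ and
the ordered monomials $H^iX_1^jX_2^k$ are linearly independent over $\C$. It is
\emph{rationally superintegrable} if the $f_{jk}$ can be taken rational.
Commutators are understood formally, as in~\cite{BW}.

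For polynomial $\Omega$ and $W$ the two notions coincide. Each homogeneous
component of $F$ then satisfies a Killing equation whose right hand side is, by
induction, a polynomial. All sufficiently high derivatives of a solution are
linear combinations of derivatives of the right hand side. Hence the $f_{jk}$ are
polynomials.

\subsection{Leading parts}
\label{lead}

Choose affine coordinates in $\C^2$ and assign real weights to them and to their
velocities. The leading part of a polynomial is the sum of its terms of highest
weight. That of a rational function is the quotient of the leading parts of its
numerator and denominator.

We need the following form of Ziglin's lemma~\cite{Zig}. \emph{In a rationally
superintegrable system, classical or quantum, some three polynomials in the given
integrals have algebraically independent leading parts.}

Let $V_n$ be the span of the ordered monomials of degree at most $n$ in the three
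integrals, so that $\dim V_n\ge n^3/6$. There are a polynomial $Q$ and constants
$C,C'$ such that all symbols in $V_n$ have the form $P/Q^{Cn}$ with
$\deg P\le C'n$. In the quantum case this holds because reordering does not raise
the degree in $x,y,1/Q,\Pi_1,\Pi_2$, once the $\Pi_j$ are given a large enough
degree. The leading parts of elements of $V_n$ span a space of dimension
$\dim V_n$. They have the same form, with $Q$ replaced by its leading part.

Suppose that all these leading parts generate a field of transcendence degree at
most two. On a generic affine plane in $\C^4$ a transcendence basis remains
independent. A nonzero element of the field cannot vanish on this plane, since
the constant term of its minimal equation would vanish there too. Restriction to
the plane therefore gives $\dim V_n=O(n^2)$, a contradiction.

In the classical case the leading parts are integrals of the leading part of the
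vector field~\eqref{D}. Let us apply this to dilations, including the quantum
case.

Take any point as the origin. Let $d'$ and $N'$ be the degrees of the lowest
homogeneous components of $\Omega$ and $W$, and put $N=\min(2d'+2,N')$. At
infinity use the highest components and the maximum instead. A function that
vanishes identically is disregarded. Let $\Omega_0$ and $W_0$ be the components
of degrees
\begin{equation}
\deg\Omega_0=N/2-1,\qquad \deg W_0=N.
\label{hom}
\end{equation}
One of them may be zero, but not both. We call $(\Omega_0,W_0)$ a
\emph{homogeneous system of degree $N$}.

Give the coordinates the weight $\epsilon$ and the velocities the weight
$\epsilon N/2$, with $\epsilon=-1$ at a point and $\epsilon=1$ at infinity. The
Heisenberg equations differ from the classical ones only by reorderings, and each
reordering lowers the weight by at least $\epsilon(1+N/2)$. We obtain the
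following result. \emph{If $N<-2$ at a point, or $N>-2$ at infinity, then
$(\Omega_0,W_0)$ is a rationally superintegrable classical system.} It is real if
the original system and the origin are real.

\section{Poles of the magnetic field and of the potential}

In this section the system is rationally superintegrable, and either classical or
quantum. We expand an integral as $F=F_0+F_1+\cdots$, where $F_j$ is homogeneous
of degree $m-j$ in $u,v$. From $D_0F_0=0$ we have
\begin{equation}
F_0=K(u,v,L),\qquad L=xv-yu.
\end{equation}
By Section~\ref{lead}, three independent functions $K$ occur. We shall restrict
the next determining equations to a generic complex line
\begin{equation}
x=x_0+ut,\qquad y=y_0+vt .
\label{line}
\end{equation}
On it $D_0F_j$ is the derivative of a rational function of $t$, so it has no
residues.

\subsection{Functions without residues}
\label{nores}

Let $f(x,y)$ be rational and let $k$ be $1$ or $2$. Assume that the forms
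$t^if\,dt$, $0\le i<k$, have no residues on a generic line.

The polar curves of $f$ are then straight lines. Otherwise, at a generic point of
a curved one we can choose affine coordinates with
\[
f=g(\xi,\eta)\,\bigl(\xi-\eta^2+O(\eta^3)\bigr)^{-j},\qquad g(0,0)\ne0,\quad j\ge1.
\]
On the line $\xi=\delta^2$ the residue of $f\,d\eta$ near $\eta=\delta$ is
asymptotic to
\[
g(0,0)\,\delta^{1-2j}\Res_{\lambda=1}(1-\lambda^2)^{-j}\ne0
\]
as $\delta\to0$. It stays nonzero on neighbouring lines.

Now let $\xi=0$ be a polar line, and let $\sum_{j\ge1}g_j(\eta)\xi^{-j}$ be the
polar part of $f$. On the line $\eta=\eta_0+c\xi$ we find
\begin{equation}
\Res_{\xi=0}\,\xi^if\,d\xi=\sum_{j>i}\frac{c^{\,j-i-1}}{(j-i-1)!}\,
g_j^{(j-i-1)}(\eta_0).
\end{equation}
This vanishes for all $c$ and $\eta_0$. Hence $g_j$ is a polynomial of degree at
most $j-k-1$, and is zero for $j\le k$. The polar part is thus a linear
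combination of the monomials
\begin{equation}
\eta^{\,l}\xi^{-j},\qquad l\ge0,\quad l-j\le-k-1 .
\label{polar}
\end{equation}
Subtracting the polar parts of all the lines from $f$ leaves a polynomial.
(Linearity of the poles is familiar in the related setting of Huygens'
principle~\cite{CFV}.)

\subsection{The magnetic field}
\label{field}

For the symbol~\eqref{X}, the terms of degree $m$ in $[X,H]=0$ give
\begin{equation}
D_0F_1+\Omega\,\bigl[vK_u-uK_v-(xu+yv)K_L\bigr]=\frac{i\hbar}{2}\Delta F_0 .
\end{equation}
The classical equation has $\hbar=0$. On the line~\eqref{line} the right hand
side is constant and the square bracket is an affine function of $t$. For three
independent $K$ these brackets span all affine functions. Therefore $\Omega\,dt$
and $t\,\Omega\,dt$ have no residues, and \emph{$\Omega$ is a polynomial plus
polar parts~\eqref{polar} with $l-j\le-3$.}

\subsection{The potential}
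\label{pot}

Assume now that $\Omega$ is a polynomial, possibly zero. Choose polynomial $A,B$,
and let $F$ be the Weyl symbol of $X$, written in terms of $u=p_x+A$, $v=p_y+B$.
The Moyal and Poisson brackets of $F$ with $H$ differ by terms that contain
derivatives of $H$ of order three or more. These terms have degree at most $m-2$
in $u,v$. If $\Omega$ is constant and $A,B$ are linear, they have degree at most
$m-3$. So we always have
\begin{equation}
D_0F_1+D_1F_0=0,\qquad D_0F_2+D_1F_1+D_2F_0=0,
\label{ord2}
\end{equation}
and for constant $\Omega$ also
\begin{equation}
D_0F_3+D_1F_2+D_2F_1=0 .
\label{ord3}
\end{equation}

By the first equation, $F_1$ and its derivatives are polynomials in $t$ on a
generic line. Further,
\[
D_2F_0=-K_uW_x-K_vW_y-K_LW_\theta,\qquad
\partial_\theta=x\partial_y-y\partial_x .
\]
The second equation thus shows that $W_x$, $W_y$ and $W_\theta$ have no residues.

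Apply Section~\ref{nores} to $W_x$ and $W_y$. The poles of $W$ lie on lines, and
the polar parts consist of monomials $\eta^l\xi^{-j}$ with $l\ge0$, $l-j\le-1$.
Place the origin on one polar line and apply Section~\ref{nores} to $W_\theta$.
The terms of degree $-1$ in that polar part must form a rotationally invariant
function. A nonzero invariant rational function, homogeneous of negative degree,
is a multiple of a power of $x^2+y^2$ and has two polar lines. Hence these terms
vanish, and \emph{$W$ is a polynomial plus polar parts~\eqref{polar} with
$l-j\le-2$.}

\subsection{Poles of degree $-2$ in a constant field}
\label{wall}

Let $\Omega$ be a nonzero constant. We show that \emph{no nonzero polar part $P$
of $W$ is homogeneous of degree $-2$ about a point of its line.} Take that point
as the origin.

Introduce a formal parameter $\varepsilon$. The vector field
$D_0+\varepsilon D_1$ has the integrals
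\[
u-\varepsilon\Omega y,\qquad v+\varepsilon\Omega x,\qquad
L+\tfrac12\varepsilon\Omega(x^2+y^2),
\]
and the trajectories
\begin{equation}
(x,y)=(x_0,y_0)+t\,(u,v)+\tfrac12\varepsilon\Omega t^2\,(v,-u)+O(\varepsilon^2),
\label{circ}
\end{equation}
where $(u,v)$ is the initial velocity. By~\eqref{ord2}, $F_0+\varepsilon F_1$
agrees modulo $\varepsilon^2$ with a function $K+\varepsilon K'$ of these three
integrals. By~\eqref{ord2} and~\eqref{ord3}, along~\eqref{circ} we have
\[
\frac{d}{dt}\sum_j\varepsilon^jF_j
=-\varepsilon^2D_2(F_0+\varepsilon F_1)+O(\varepsilon^4).
\]
Take residues and use three independent $K$. It follows that $W_x$, $W_y$ and
$W_\theta$ have no residues along~\eqref{circ}, modulo $\varepsilon^2$.

The polar part of $W_\theta$ is $S=P_\theta$. Along~\eqref{circ}, its term of
order $\varepsilon$ is $\frac12\Omega t^2(vS_x-uS_y)$, evaluated on the
line~\eqref{line}. This function of $t$ has a single finite pole. Its residue is
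therefore the coefficient of $1/t$ at infinity, namely
$-\frac12\Omega\,S_\theta(u,v)$. Thus $S_\theta=0$. Since $S$ and $P$ have at most
one polar line, we obtain first $S=0$ and then $P=0$.

\section{Homogeneous classical systems}

All systems in this section are classical, except in the last paragraph of
Section~\ref{mono}.

\subsection{Purely magnetic systems}
\label{pure}

We first show that \emph{a rationally superintegrable system with $W=0$ has
constant $\Omega$.} The obstruction is the usual drift of the guiding centre.

Let $\Omega\ne0$ and expand the integrals in increasing degree in $a,b$. By
\eqref{ab} the lowest term is annihilated by $a\partial_a-b\partial_b$, so it
equals $f(z,w)(ab)^k$. By Section~\ref{lead}, two independent functions $f$
occur. Since $ab$ is an integral, we may take $k=0$. The terms $G_j$ of degree
$j$ then satisfy
\[
i\Omega\,(a\partial_a-b\partial_b)G_{j+1}=(a\partial_z+b\partial_w)G_j,
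\qquad G_0=f.
\]
Hence $G_1=(af_z-bf_w)/(i\Omega)$. A rational $G_2$ exists only if the right hand
side for $j=1$ has no term in $ab$. This gives $f_z\Omega_w-f_w\Omega_z=0$ for two
independent $f$, so $\Omega$ is constant.

\subsection{Translationally invariant systems}
\label{mono}

Next we show that \emph{a homogeneous system of degree $|N|\ge3$ that does not
depend on $y$ is not rationally superintegrable.} Write
\[
\Omega=\alpha e\,x^{e-1},\qquad W=\beta x^N,\qquad \tau=x^e,
\]
where $e=N/2$ if $\alpha\ne0$ and $e=N$ if $\alpha=0$. Then $e$ is an integer and
$|e|\ge2$. The quantity $p=v+\alpha\tau$ is conserved, and
\begin{equation}
u^2=f(\tau)=2E-(p-\alpha\tau)^2-2\beta\tau^{N/e},\qquad
dy=(p-\alpha\tau)\frac{dx}{u}.
\end{equation}
For generic $p,E$ the polynomial $f$ has degree one or two, and simple nonzero
roots.

If the trajectory is algebraic, taking a trace shows that $dy$ has a rational
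primitive on the curve $u^2=f(x^e)$. Averaging over $u\to-u$, and over
multiplication of $x$ by $e$-th roots of unity, brings it to the form
$xuR(\tau)$. Here $R$ is a Laurent polynomial, because $dy$ is regular for
$x\ne0,\infty$. We obtain
\begin{equation}
(R+e\tau R')f+\tfrac12e\tau Rf'=p-\alpha\tau .
\label{R}
\end{equation}
The lowest power $\tau^j$ in $R$ contributes a multiple of $(1+ej)f(0)\tau^j$,
which is nonzero. So $R$ is a polynomial with $R(0)=p/f(0)$. The highest power
$\tau^j$ contributes a nonzero multiple of
$(1+ej+\frac12e\deg f)\,\tau^{j+\deg f}$. This vanishes only for $e=-2$, $j=0$,
$\deg f=1$. In all cases, then, $R$ is constant and $\deg f=1$. The coefficient of
$\tau$ in~\eqref{R} gives
\[
(1+\tfrac12e)\,f'p=-\alpha(2E-p^2).
\]
For $\alpha=0$ the left hand side is nonzero. For $\alpha\ne0$ only the right hand
side depends on $E$. Both cases are contradictory.

This has a consequence for every rationally superintegrable system, classical or
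quantum. \emph{On a nonisotropic line, $\Omega$ has no pole and $W$ has at most a
double pole.} Indeed, a pole of $\Omega$ has order at least three by
Section~\ref{field}. If either assertion failed, the homogeneous limit at a
generic point of the line would be translationally invariant, with $N\le-3$.

\subsection{Systems of negative degree}
\label{neg}

We show that \emph{a real homogeneous system of degree $N\le-3$ is not rationally
superintegrable.} Suppose that it is.

If $\Omega\ne0$, Sections~\ref{field} and~\ref{mono} show that $\Omega$ is a sum
of two polar parts, on $w=0$ and on $z=0$. They are complex conjugate, so both are
present. If $\Omega=0$, the same holds for $W$, by Sections~\ref{pot}
and~\ref{mono}. Put
\[
\mu=z^{m-1}w^{n-1},\qquad m+n=N/2+1,\qquad r=(w/z)^{1/2},
\]
where $n\in\frac12\mathbb{Z}$ is the largest number for which the rational
functions
\[
\hat\Omega(r)=\Omega/\mu,\qquad \hat W(r)=W/(zw\mu^2)
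\]
are finite at $r=0$. The polar part on $w=0$ contains only nonnegative powers of
$z$, so $m>0$. Since $m+n<0$, we have
\begin{equation}
0<m<-n .
\label{mn}
\end{equation}

We also have $\hat W(0)\ne0$. Otherwise give $z,w,a,b$ the weights $0,-1,1-n,-n$.
The leading part of~\eqref{ab} would be the purely magnetic system with the
nonconstant field $\hat\Omega(0)\mu$. This is excluded by Sections~\ref{lead}
and~\ref{pure}.

Consider the level $E=0$, on which $ab=-2W$. Put $\sigma=w\mu/b$ and use $\ln w$
as the time. Equations~\eqref{ab} reduce to the planar system
\begin{equation}
r'=r\bigl(\tfrac12+\hat W\sigma^2\bigr),\qquad
\sigma'=\sigma\bigl(n-i\hat\Omega\sigma+2(G-m+1)\hat W\sigma^2\bigr),
\label{planar}
\end{equation}
where $G(r)=zW_z/W$ and $G(0)=2m-1$. By Section~2.1 it has infinitely many
algebraic trajectories. By the theorem of Darboux and Jouanolou~\cite{Jou} it then
has a nonconstant rational integral $R(r,\sigma)$.

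At $(r,\sigma)=(0,0)$ the eigenvalues of~\eqref{planar} are $\frac12$ and $n$. At
$(0,\infty)$ we divide the vector field by $2\hat W\sigma^2$ and use the
coordinates $r,1/\sigma$. The eigenvalues are $\frac12$ and $-m$. Both points are
saddles.

The only invariant analytic curves through a saddle are its two
separatrices~\cite{IY}, which here are the coordinate axes. Near a saddle, any
rational integral is therefore a monomial times a nonvanishing function. The two
exponents are both zero or have the same sign. Replacing $R$ by $1/R$ or by
$R-\mathrm{const}$, we can assume that $R$ vanishes on $r=0$ and on $\sigma=0$.
It then vanishes on $\sigma=\infty$ as well. Let $h,p,q>0$ be the orders of
vanishing on these three curves. The two saddles give
\begin{equation}
\tfrac12h+np=0,\qquad \tfrac12h-mq=0 .
\end{equation}
By~\eqref{mn} this implies $p<q$.

Now interchange $z$ with $w$, and $a$ with $b$. By reality the exponents $m,n$ are
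unchanged. The new variables are $1/r$ and $\tilde\sigma=z^nw^{m-1}/a$, and
$\sigma\tilde\sigma$ is a rational function of $r$. The curves $\sigma=0$ and
$\sigma=\infty$ thus exchange their roles. The two saddles at $r=\infty$ give
$q<p$, a contradiction.

\subsection{Systems of positive degree}
\label{pos}

Finally we show that \emph{a real polynomial homogeneous system of degree $N\ge3$
is not rationally superintegrable.} Suppose that it is. By Section~\ref{pure} we
have $W\ne0$.

The field of rational integrals has transcendence degree three and is
algebraically closed in $\C(x,y,u,v)$. Phase space is therefore birational to a
smooth family of connected projective curves, the completed trajectories, over a
three-dimensional base. Each curve carries the nonzero meromorphic form $dt$. We
consider two cases.

\medskip\noindent
Case 1: $dt$ is holomorphic on a generic curve.

Let $T$ be a period of $dt$. The flow for the complex time $T$ returns a point to
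itself. Its differential is $1-\mathcal X\otimes dT$, where $\mathcal X$ is the
vector field~\eqref{D}. This map is symplectic, so $dT\wedge dE=0$. This is the
classical relation between period and energy~\cite{Gor}.

Fix a generic $E$. The periods are then locally constant, so the cohomology class
of $dt$ is invariant under the monodromy of the family of curves of energy $E$. We
use Deligne's invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del}: in a smooth
projective family over a smooth connected variety, every monodromy invariant class
on a fibre is the restriction of a class on a smooth compactification of the total
space.

Our total space is birational to the hypersurface $ab=2(E-W)$, which is rational.
Its smooth compactifications have $H^1=0$. Hence all periods of the holomorphic
form $dt$ vanish, which is impossible.

\medskip\noindent
Case 2: $dt$ has a pole on a generic curve.

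The poles sweep out a divisor. Near a generic point of it we take coordinates
$\zeta,c_1,c_2,E$, where $c_1,c_2$ are integrals and the divisor is $\zeta=0$. Let
$\nu(f)$ be the order of $f$ in $\zeta$, and let $dt$ have a pole of order
$k+1\ge1$. Then
\begin{equation}
\nu(\dot f)=\nu(f)+k\quad\text{if }\nu(f)\ne0,\qquad
\nu(\dot f)>k\quad\text{if }\nu(f)=0 .
\label{nu}
\end{equation}
By Liouville's theorem the volume form $\varpi=dx\wedge dy\wedge du\wedge dv$
equals $dt\wedge dc_1\wedge dc_2\wedge dE$ times an integral. So it has a pole of
order exactly $k+1$. Since $df/f$ has at most a logarithmic pole, we obtain the
rule
\begin{equation}
\varpi=\frac{df_1\wedge df_2\wedge df_3\wedge df_4}{g}
\quad\Longrightarrow\quad \sum_j\nu(f_j)-\nu(g)\le-k .
\label{vol}
\end{equation}

Applied to $x,y,u,v$, this rule and~\eqref{nu} show that
$\rho=\min(\nu(x),\nu(y))$ is negative. The energy equation gives
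$\nu(W)\ge2\rho>N\rho$. Hence some linear factor of $W$ has order greater than
$\rho$. All linear forms not proportional to it have order $\rho$.

\smallskip\noindent
(a) The factor is not isotropic.

We rotate so that it is $x$. Then $\nu(y)=\rho<\nu(x)$ and $\nu(v)=\nu(y)+k$. From
$\varpi=dx\wedge dy\wedge du\wedge dE/v$ we obtain $\nu(x)+\nu(u)\le0$. Thus
$\nu(x)<0$. It follows that $\nu(W)\le N\nu(x)$, with equality only if $W$ is a
multiple of $x^N$. Since $x$ divides $W$, we have
\[
\nu(W_x)=\nu(W)-\nu(x)\le(N-1)\nu(x)<\nu(\dot u).
\]
The equation $\dot u=\Omega v-W_x$ now shows that $\Omega\ne0$ and
$\nu(\Omega)+\nu(v)=\nu(W)-\nu(x)$. The energy equation gives $\nu(W)=2\nu(v)$,
because $\nu(v)<\nu(u)$ and $\nu(W)<0$. Together these relations yield
\[
\nu(\Omega)+\nu(x)=\nu(v)\ge\nu(y).
\]
So $\Omega$ has no linear factor other than $x$. Then
$\nu(W)=2\nu(v)=N\nu(x)$, and $W$ is a multiple of $x^N$. The system is
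translationally invariant, which was excluded in Section~\ref{mono}.

\smallskip\noindent
(b) The factor is isotropic, say $w$.

Up to a constant, $\varpi=dz\wedge dw\wedge db\wedge dE/b$. By~\eqref{vol} we have
$\nu(zw)\le-k\le0$, and the energy equation gives $\nu(W)\ge\nu(zw)$. Let $j\ge1$
be the multiplicity of $w$ in $W$. By reality $z$ has the same multiplicity, so
$2j\le N$. Thus
\[
0\le\nu(W)-\nu(zw)=(j-1)\,\nu(zw)+(N-2j)\,\nu(z),
\]
where both terms on the right are nonpositive. Hence $N=2j$, $j\ge2$,
$\nu(zw)=0$ and $k=0$. In particular $W$ is a function of $zw$.

By~\eqref{nu}, $b/w$ has order zero, and $a/z+b/w$ vanishes on the divisor. There
we have $E=W-\frac12zw\,(b/w)^2$, so the restrictions of $zw$, $b/w$ and $E$ are
dependent. Up to a constant,
\[
\varpi=zw\;d\ln z\wedge d\ln(zw)\wedge d\ln(b/w)\wedge dE .
\]
This form has at most a simple pole, and its residue is zero. So it has no pole, a
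contradiction.

\section{Rational superintegrability}

\subsection{Reduction to linear equations of motion}

Let the system be real and rationally superintegrable, classical or quantum, with
$\Omega\ne0$.

By Sections~\ref{field} and~\ref{mono}, $\Omega$ can have poles only on isotropic
lines. Suppose there is such a line, and take its real point as the origin. Polar
parts on different lines cannot cancel, so $\Omega$ has a homogeneous component of
degree at most $-3$. The limit at this point is a real homogeneous system with
$N\le-4$, which contradicts Section~\ref{neg}. Hence $\Omega$ is a polynomial.

By Section~\ref{pot}, $W$ is a polynomial plus terms of degree at most $-2$. If
$\Omega$ were not constant, or if the polynomial part of $W$ had degree three or
more, the limit at infinity would be a real polynomial system with $N\ge3$. This
contradicts Section~\ref{pos}.

It remains to remove the poles of $W$. On a nonisotropic line $\xi=0$ the polar
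part is a constant multiple of $\xi^{-2}$, by Sections~\ref{pot} and~\ref{mono}.
On an isotropic line we expand the polar part about the real point. A term of
degree at most $-3$ would contradict Section~\ref{neg}. Every polar part is
therefore homogeneous of degree $-2$, and it vanishes by Section~\ref{wall}.

Thus $\Omega$ is constant and $W$ is a polynomial of degree at most two.

\subsection{The superintegrable systems}

In a linear gauge $H$ is now quadratic, and its Moyal and Poisson brackets
coincide. Weyl symbols of quantum integrals are classical integrals, and
polynomial classical integrals can be quantized. Both operations preserve the terms
of highest order in the velocities. By Section~\ref{lead} these terms can be
assumed independent. It is therefore enough to treat the classical case, provided
that the integrals we find are polynomial.

After a Euclidean motion, $W$ is $\frac12(\kappa_1x^2+\kappa_2y^2)$ plus a
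constant, plus linear terms in those variables for which $\kappa_j=0$. The
eigenvalues of the equations of motion are the zeros of
\begin{equation}
\det\begin{pmatrix}\lambda^2+\kappa_1&-\Omega\lambda\\
\Omega\lambda&\lambda^2+\kappa_2\end{pmatrix}
=\lambda^4+(\kappa_1+\kappa_2+\Omega^2)\lambda^2+\kappa_1\kappa_2 .
\label{char}
\end{equation}
The solutions are combinations of the functions $t^je^{\lambda t}$. A generic
trajectory is algebraic in two situations only. Either all $\lambda$ vanish, or no
powers of $t$ occur and the nonzero $\lambda$ have rational ratios.

\medskip\noindent
Case 1: $\kappa_1\kappa_2\ne0$.

The matrix in~\eqref{char} is nonzero for $\lambda\ne0$, so a double eigenvalue
produces powers of $t$. We need $\lambda_1/\lambda_2=m/n$ with integers $m>n\ge1$.
Let $\ell_j^\pm$ be linear functions with
$\dot\ell_j^\pm=\pm\lambda_j\ell_j^\pm$. Then $\ell_1^+\ell_1^-$,
$\ell_2^+\ell_2^-$ and $(\ell_1^+)^n(\ell_2^-)^m$ are independent integrals.

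\medskip\noindent
Case 2: $\kappa_2=0$, $\kappa_1\ne-\Omega^2$.

There are nonzero eigenvalues and a double zero one. Powers of $t$ are absent only
if there is a plane of equilibria, that is, if $W$ is constant. The integrals are
$u-\Omega y$, $v+\Omega x$ and $E$.

\medskip\noindent
Case 3: $\kappa_2=0$, $\kappa_1=-\Omega^2$.

All eigenvalues vanish, so the time derivative is a nonzero locally nilpotent
derivation of $\C[x,y,u,v]$. The kernel of such a derivation has transcendence
degree three.

\medskip
We have proved the following result.

\begin{theorem}
\label{main}
Let $\Omega\not\equiv0$ and $W$ be real rational functions, and fix
$\hbar\ge0$, where $\hbar=0$ means classical mechanics. The system~\eqref{H} is
rationally superintegrable, with integrals of any order, if and only if $\Omega$ is
constant and, up to a Euclidean motion and an additive constant, $W$ is one of
\begin{align}
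W&=0,\\
W&=\tfrac12(\kappa_1x^2+\kappa_2y^2),\qquad
(\kappa_1+\kappa_2+\Omega^2)^2=\Bigl(\frac mn+\frac nm\Bigr)^2\kappa_1\kappa_2\ne0,\\
W&=-\tfrac12\Omega^2x^2+\gamma y,
\end{align}
with integers $m>n\ge1$ and a real constant $\gamma$. If $\Omega$ and $W$ are
polynomials, the list is complete for integrals polynomial in the momenta with
arbitrary smooth coefficients.
\end{theorem}

\section{Superintegrability in a nonconstant magnetic field}

We now allow algebraic coefficients. In the half-plane $x>0$ put
$s=(3x/2)^{2/3}$ and consider
\begin{equation}
H=\tfrac12(p_x^2+p_y^2)+\frac{\beta p_y+\alpha y}{s}+\gamma y+cs
-\frac{5\hbar^2}{72x^2},\qquad \beta\ne0,
\label{Hs}
\end{equation}
where $p_x=-i\hbar\partial_x$ and $p_y=-i\hbar\partial_y$. This has the
form~\eqref{H} with $A=0$ and $B=\beta/s$, so that
\begin{equation}
\Omega=\beta\,(3x/2)^{-5/3}.
\label{Os}
\end{equation}
The excluded case $\beta=\gamma=c=0$ is the nonmagnetic superintegrable system of
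Post and Winternitz~\cite{PW}, which suggested this form.

Put $p=-i\hbar\partial_s$. Direct differentiation gives
\[
s^{-1/4}\Bigl(p_x^2-\frac{5\hbar^2}{36x^2}\Bigr)s^{1/4}=\frac1s\,p^2 .
\]
For $\tilde H=s^{-1/4}Hs^{1/4}$ and a parameter $E$ we therefore have
\begin{equation}
M=s(\tilde H-E)=\tfrac12p^2+\beta p_y+\alpha y
+s\bigl(\tfrac12p_y^2+\gamma y-E\bigr)+cs^2 .
\end{equation}

We use coupling constant metamorphosis~\cite{HGDR,KMP}. If $S=\sum S_jE^j$
commutes with $M$, then
\[
(\tilde H-E)S=s^{-1}Ss\,(\tilde H-E).
\]
Substituting $\tilde H$ for $E$ on the right shows that $X=\sum S_j\tilde H^j$
commutes with $\tilde H$. Consequently the map $S\mapsto X$ also preserves
products. Below, a prime denotes the derivation $S'=[S,M]/(i\hbar)$.

\medskip\noindent
Case 1: $\alpha=\gamma=c=0$.

The operator $p_y$ is an integral. Put $q=\frac12p_y^2-E$. Then $s'=p$, $p'=-q$
and $y'=\beta+sp_y$. Hence $S'=0$ for
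\begin{equation}
S=q^2y+\beta qp+qp_y\,sp+\tfrac13p_y\,p^3 .
\end{equation}
The corresponding integral has order four, and its leading term is
$\frac14p_x^3(yp_x-xp_y)$. This is independent of the leading terms of $H$ and
$p_y$, so the system is superintegrable. The Schr\"odinger equation is solved by
\begin{equation}
\psi=s^{1/4}e^{iky/\hbar}\phi(s),\qquad
\hbar^2\phi_{ss}=\bigl[(k^2-2E)s+2\beta k\bigr]\phi ,
\end{equation}
that is, by Airy functions when $k^2\ne2E$.

\medskip\noindent
Case 2: $\gamma=1$, $\alpha=m^2n^2\omega^4$, $2c=(m^2+n^2)\omega^2$, with
$\omega>0$ and integers $m>n\ge1$.

The operator $Y=y+\frac12p_y^2-E$ is conjugate to $p_y$, and
\[
M=\tfrac12p^2+cs^2+(s+\alpha)Y-\tfrac12\alpha p_y^2+\beta p_y+\alpha E
\]
is quadratic. For $\lambda=\pm im\omega$ and $\lambda=\pm in\omega$ we have
$\lambda^4+2c\lambda^2+\alpha=0$. The operators
\[
Z_\lambda=Y-\lambda p-\lambda^2s-\frac{\alpha}{\lambda}p_y
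+\frac{\beta}{\lambda}+\frac{\alpha^2}{\lambda^2}
\]
then satisfy $Z_\lambda'=\lambda Z_\lambda$. Their only nonzero commutators are
$[Z_\lambda,Z_{-\lambda}]=2i\hbar(\alpha-\lambda^4)/\lambda$. Thus
\begin{equation}
S_1=Z_{im\omega}Z_{-im\omega},\qquad S_2=Z_{im\omega}^{\,n}Z_{-in\omega}^{\,m}
\end{equation}
commute with $M$ and give integrals $X_1$, $X_2$. Their leading terms are nonzero
multiples of $p_x^4$ and $p_x^{2(m+n)}$. Moreover, $[X_1,X_2]$ is a nonzero
multiple of $X_2$.

Taking commutators with $X_1$ splits any relation $\sum_kP_k(H,X_1)X_2^k=0$ into
its separate terms. There are no zero divisors, and $H$ and $X_1$ have independent
leading terms. Hence all $P_k$ vanish.

\medskip
The two cases together give the following result.

\begin{theorem}
\label{ex}
For every $\hbar>0$, the quantum system~\eqref{Hs} in the nonconstant magnetic
field~\eqref{Os} is superintegrable in Case~1, with integrals of orders $1$ and $4$.
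It is also superintegrable in Case~2, with integrals of orders $4$ and $2(m+n)$.
\end{theorem}

\section{Conclusions}

All rationally superintegrable systems with a nonzero magnetic field in the plane
have been found, for integrals of every order. The systems in Theorem~\ref{main}
are elementary, and the content of the theorem is that there are no others. Three
comparisons with earlier results can be made.

1. For $\Omega=0$, higher order integrals lead to many nonlinear rational systems,
and the quantum and classical lists differ. For $\Omega\ne0$ the equations of motion
are linear, and the two lists coincide.

2. Every system in Theorem~\ref{main} has a quadratic Hamiltonian. The link between
superintegrability and exact solvability proposed in~\cite{TTW} thus holds for
rational systems with a magnetic field.

3. The constancy of $\Omega$, found in~\cite{BW} at low orders, persists at all
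orders for rational systems. It does not hold in general. Case~1 of Section~6
belongs to the translationally invariant class of~\cite{BW}. It has a nonconstant
field, is superintegrable, and is solvable in closed form.

Two problems remain open. The first is to classify the systems with algebraic or
transcendental coefficients, and in particular to decide whether a superintegrable
system in a nonconstant field can have bound states. The second concerns rational
fields with poles. For these we have assumed that the integrals are rational too,
and we have not excluded integrals with multivalued coefficients.

\begin{thebibliography}{99}

\bibitem{TTW} P. Tempesta, A. V. Turbiner and P. Winternitz, Exact solvability of
superintegrable systems, J. Math. Phys. \textbf{42}, 4248 (2001).

\bibitem{GW} S. Gravel and P. Winternitz, Superintegrability with third-order
integrals in quantum and classical mechanics, J. Math. Phys. \textbf{43}, 5902
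(2002).

\bibitem{MPW} W. Miller Jr., S. Post and P. Winternitz, Classical and quantum
superintegrability with applications, J. Phys. A \textbf{46}, 423001 (2013).

\bibitem{DGRW} B. Dorizzi, B. Grammaticos, A. Ramani and P. Winternitz, Integrable
Hamiltonian systems with velocity-dependent potentials, J. Math. Phys. \textbf{26},
3070 (1985).

\bibitem{MW} E. McSween and P. Winternitz, Integrable and superintegrable
Hamiltonian systems in magnetic fields, J. Math. Phys. \textbf{41}, 2957 (2000).

\bibitem{BW} J. B\'erub\'e and P. Winternitz, Integrable and superintegrable quantum
systems in a magnetic field, J. Math. Phys. \textbf{45}, 1959 (2004);
arXiv:math-ph/0311051.

\bibitem{EM} T. Ekelchik and A. Marchesiello, Superintegrable 2D systems in magnetic
fields with a parabolic type integral, arXiv:2604.20465.

\bibitem{FD} E. Drigho-Filho, \c{S}. Kuru, J. Negro and L. M. Nieto,
Superintegrability of the Fock--Darwin system, Ann. Phys. \textbf{383}, 101 (2017).

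\bibitem{MS1} A. Marchesiello and L. \v{S}nobl, An infinite family of maximally
superintegrable systems in a magnetic field with higher order integrals, SIGMA
\textbf{14}, 092 (2018).

\bibitem{MS2} A. Marchesiello and L. \v{S}nobl, Classical superintegrable systems in
a magnetic field that separate in Cartesian coordinates, SIGMA \textbf{16}, 015
(2020).

\bibitem{Zig} S. L. Ziglin, Branching of solutions and nonexistence of first
integrals in Hamiltonian mechanics I, Funct. Anal. Appl. \textbf{16}, 181 (1982).

\bibitem{CFV} O. A. Chalykh, M. V. Feigin and A. P. Veselov, Multidimensional
Baker--Akhiezer functions and Huygens' principle, Commun. Math. Phys. \textbf{206},
533 (1999).

\bibitem{Jou} J.-P. Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture
Notes in Mathematics 708 (Springer, 1979).

\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on Analytic
Differential Equations} (American Mathematical Society, 2008).

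\bibitem{Gor} W. B. Gordon, On the relation between period and energy in periodic
dynamical systems, J. Math. Mech. \textbf{19}, 111 (1969).

\bibitem{Del} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES \textbf{40}, 5
(1971).

\bibitem{PW} S. Post and P. Winternitz, A nonseparable quantum superintegrable
system in 2D real Euclidean space, J. Phys. A \textbf{44}, 162001 (2011).

\bibitem{HGDR} J. Hietarinta, B. Grammaticos, B. Dorizzi and A. Ramani,
Coupling-constant metamorphosis and duality between integrable Hamiltonian systems,
Phys. Rev. Lett. \textbf{53}, 1707 (1984).

\bibitem{KMP} E. G. Kalnins, W. Miller Jr. and S. Post, Coupling constant
metamorphosis and $N$th-order symmetries in classical and quantum mechanics,
J. Phys. A \textbf{43}, 035202 (2010).

\end{thebibliography}

\end{document}
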